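# Sharp spectral deviation bounds and threshold-uniform two-term asymptotics for time-frequency concentration operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the log log factor from the spectral deviation bound of Marceca and Romero, and show that the resulting bound is optimal for every Gelfand–Shilov parameter. We then identify the deviation itself. We prove a two-term formula for the eigenvalue counting function whose remainder is uniform in the spectral threshold, even when the threshold is stretched-exponentially small in the size of the domain. The formula covers all Lipschitz domains and has a power-saving remainder for $C^{1,1}$ domains.

## 1. Introduction

Let $n=2d$, $\pi(x,\xi)f(t)=e^{2\pi i\xi\cdot t}f(t-x)$ and $V_gf(z)=\langle f,\pi(z)g\rangle$. Fix $g\in L^2(\mathbb R^d)$ with $\|g\|_2=1$, so that $V=V_g$ is an isometry into $L^2(\mathbb R^n)$. The concentration operator of $E\subset\mathbb R^n$ is $L_E=V^*1_EV$. If $|E|<\infty$, it has eigenvalues $1\ge\lambda_1\ge\lambda_2\ge\dots\ge0$ with sum $|E|$. For $0<\delta<1$ put
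$$N_E(\delta)=\#\{k:\lambda_k>\delta\},\qquad \tau=\max\{1/\delta,\,1/(1-\delta)\}.$$

The function $\Theta=|V_gg|^2$ is an even probability density. We always assume $\int|z|\Theta<\infty$, and set
$$\mu(r)=\frac1r\int_{|z|\ge r}|z|\,\Theta(z)\,dz\ \ge\ \int_{|z|\ge r}\Theta .$$
The Gelfand–Shilov condition of [MR], with parameter $\beta\ge1/2$, is equivalent to
$$|V_gg(z)|\le C_0e^{-c_0|z|^{1/\beta}}.\tag{GS}$$
Under (GS), for $0<\varepsilon\le1/2$,
$$\mu(r)\le\varepsilon^8\quad\text{when }r=C_g\log^\beta(1/\varepsilon).\tag{1.1}$$
Here and below $C_g$ depends only on $d,\beta,c_0,C_0$.

Write $\mathcal H$ for $(n-1)$-dimensional Hausdorff measure and $E_r$ for the open $r$-neighbourhood of $E$. The set $\Omega$ is always compact, with $S=\mathcal H(\partial\Omega)\in(0,\infty)$. As in [MR], it is *regular*, with constants $\eta>0$ and $\kappa\in(0,1]$, if
$$\mathcal H(\partial\Omega\cap B(u,t))\ge\kappa t^{n-1}\qquad(u\in\partial\Omega,\ 0<t\le\eta).$$
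We call $\Omega$ *admissible* if moreover $\mathcal H(\partial\Omega\setminus\partial^*\Omega)=0$, where $\partial^*\Omega$ is the reduced boundary. The outer normal $\nu(u)$ then exists almost everywhere. Closures of bounded Lipschitz domains are admissible.

### Previous results

**Threshold-uniform bounds.** For regular $\Omega$ and $g$ satisfying (GS), Marceca and Romero [MR, Theorem 1.1] proved
$$\big|N_\Omega(\delta)-|\Omega|\big|\le C_g\frac S\kappa\,\rho\Big(1+\frac\rho\eta\Big)^{n-1}\log(1+\log\tau),\qquad\rho=\log^\beta\tau.\tag{1.2}$$
This improves the bound $O(S\tau)$ of [AGR]. They showed sharpness for $\beta=1/2$, up to log log factors. Marceca, Romero, Speckbacher and Valentini [MRSV] extended such estimates to reproducing kernel Hilbert spaces, with the same log log loss.

**Fixed thresholds.** For Schwartz $g$, $C^2$ boundary and fixed $\delta$, Oldfield [O] obtained the two-term law
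$$N_{R\Omega}(\delta)=R^n|\Omega|+R^{n-1}\mathcal A_\Omega(\delta)+o_\delta(R^{n-1}),\tag{1.3}$$
with $\mathcal A_\Omega$ as defined below. Charles and Estienne [CE] proved an analogue on Kähler manifolds. As [MR] and [MRSV] stress, (1.3) does not allow $\delta$ to vary with $R$.

**The Gaussian window, $d=1$.** Halvdansson [H] conjectured an erfc profile for the eigenvalues, with error $O(1/R)$. He proved it for rotationally invariant sets with finitely many components. Camper and Guan [CG] proved the profile, without a rate, for $C^2$ domains and certain unions of discs. They also showed that convergence can be arbitrarily slow for regular sets. For a square of large area $c$, Kulikov [K] proved $-\log(1-\lambda_k)\asymp(\sqrt c-\sqrt k)^2$ when $k<c-c^{0.99}$.

### New results

**Theorem 1.** For all $r>0$ and $0<\delta<1$,
$$\big|N_\Omega(\delta)-|\Omega|\big|\le|(\partial\Omega)_r|+\tau\,r\mu(r)\,S.\tag{1.4}$$
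If $\Omega$ is regular, the following hold.

(a) Under (GS), with $\rho=\log^\beta\tau$,
$$\big|N_\Omega(\delta)-|\Omega|\big|\le C_g\frac S\kappa\,\rho\Big(1+\frac\rho\eta\Big)^{n-1}.$$

(b) If $s\ge1$ and $M=\tau\int(1+|z|)^s\Theta<\infty$, then
$$\big|N_\Omega(\delta)-|\Omega|\big|\le C_dS\Big(M^{\frac1s}\kappa^{-\frac{s-1}s}+M^{\frac n{n+s-1}}(\kappa\eta^{n-1})^{-\frac{s-1}{n+s-1}}\Big).$$
The first term can be omitted if $\eta\le1$.

Part (b) removes the logarithm from [MR, Theorem 1.4]. For large dilates it also lowers the exponent of $\tau$ to $1/s$. Part (a) cannot be improved:

**Theorem 2.** Let $\beta\ge1/2$ and $\Omega=[-1,1]^n$. There are a window satisfying (GS) and constants $c,\delta_0>0$ such that, for all $R\ge1$ and $\delta\le\delta_0$,
$$N_{R\Omega}(\delta)-|R\Omega|\ge c\,\rho\,(R+\rho)^{n-1},\qquad\rho=\log^\beta(1/\delta).$$

Our main result makes (1.3) uniform in $\delta$. For a unit vector $\nu\in\mathbb R^n$, let $Y_\nu$ be a random variable whose law is the spectral measure of $\nu\cdot(t,\frac1{2\pi i}\nabla_t)$ in the state $g$. Define
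$$F_\nu(t)=\mathbb P(Y_\nu>t),\qquad q_\nu(\delta)=\inf\{t:F_\nu(t)<\delta\}-\mathbb EY_\nu,\qquad \mathcal A_\Omega(\delta)=\int_{\partial\Omega}q_{\nu(u)}(\delta)\,d\mathcal H(u).$$
For Schwartz $g$, the law of $Y_\nu$ is the marginal of the Wigner distribution in direction $\nu$. The centring $\mathbb EY_\nu$ is then linear in $\nu$ and integrates to zero over $\partial\Omega$, so $\mathcal A_\Omega$ is Oldfield's coefficient.

**Theorem 3.** Let $\Omega$ be admissible. There are $t_\Omega>0$ and a function $\theta_\Omega$, both independent of $g$, with $\theta_\Omega(t)\to0$ as $t\to0$ and with the following property. If
$$0<\varepsilon\le10^{-3},\qquad\mu(r)\le\varepsilon^8,\qquad r\le t_\Omega R,\qquad2\varepsilon\le\delta\le1-2\varepsilon,$$
then
$$\mathcal A_\Omega(\delta+\varepsilon)-\mathcal E\ \le\ \frac{N_{R\Omega}(\delta)-R^n|\Omega|}{R^{n-1}}\ \le\ \mathcal A_\Omega(\delta-\varepsilon)+\mathcal E,\tag{1.5}$$
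where $\mathcal E=C_d\,\kappa^{-1}S\,r\,\big(\varepsilon+\theta_\Omega(r/R)\big)$. Moreover:

(i) If $\Omega$ satisfies the interior and exterior ball conditions with radius $\eta$, one can take $\kappa=c_d$, $t_\Omega=c_d\eta$ and $\theta_\Omega(t)=C_d(t/\eta)^{1/3}$.

(ii) If $\Omega$ is a planar polygon or a parallelepiped, one can take $\theta_\Omega(t)=C_\Omega t$.

With $R=1$, case (i) is a non-asymptotic estimate for a single $C^{1,1}$ domain. The shifts $\pm\varepsilon$ accommodate possible jumps of $\mathcal A_\Omega$.

Under (GS), take $\varepsilon=\delta^2$ and use (1.1). Then
$$\mathcal E=o\big(\log^\beta(1/\delta)\big)\quad\text{whenever}\quad\delta\to0\ \text{ and }\ \log^\beta(1/\delta)=o(R).$$
So in this whole range the remainder is of lower order than the optimal bound of Theorem 1. For Schwartz $g$ and fixed $\delta$, letting $R\to\infty$ and then $\varepsilon\to0$ extends (1.3) to all admissible sets, at each continuity point of $\mathcal A_\Omega$.

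**Corollary 4.** Let $g(t)=2^{d/4}e^{-\pi|t|^2}$, let $\Omega$ be admissible, and let $\lambda_k$ be the eigenvalues of $L_{R\Omega}$. Put
$$\Phi(x)=\tfrac12\operatorname{erfc}(\sqrt{2\pi}\,x),\qquad x_k=\frac{k-R^n|\Omega|}{R^{n-1}S}.$$
As $R\to\infty$ the following hold.

(a) $\sup_k|\lambda_k-\Phi(x_k)|\to0$. The rate is $O(R^{-1/3}\log^{2/3}R)$ in case (i), and $O(R^{-1}\log R)$ in case (ii).

(b) Suppose $x_k=o(R)$. Then $-\log\lambda_k\sim2\pi x_k^2$ if $x_k\to+\infty$, and $-\log(1-\lambda_k)\sim2\pi x_k^2$ if $x_k\to-\infty$.

For the square of area $c$, part (b) gives
$$-\log(1-\lambda_k)\sim\frac\pi2(\sqrt c-\sqrt k)^2\qquad\text{when }\frac{c-k}{\sqrt c}\to\infty,\quad\frac{c-k}c\to0.$$
In this range it determines the constant in Kulikov's estimate and removes the restriction $c-k>c^{0.99}$.

The condition $x_k=o(R)$ is optimal. For the disc, $\lambda_k=\mathbb P(\mathrm{Poisson}(\pi R^2)\ge k)$ by [D]. If $k\sim y\pi R^2$ with $y>1$, then $-\log\lambda_k\sim\pi R^2(y\log y-y+1)$, whereas $2\pi x_k^2\sim\pi R^2(y-1)^2/2$. We do not claim that the exponent $1/3$ is optimal, and we do not reach Halvdansson's rate $1/R$ for smooth domains.

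**Method.** Theorem 1 follows from Berezin's inequality [B]. For Theorem 3, trace expansions are too coarse to detect very small eigenvalues. We instead trap $\Omega$ between two piecewise flat sets, and cut their operators into pieces up to errors of small rank and very small norm. Splitting counting functions over cells is classical; see [RS] for Landau-level Toeplitz operators. The half-space profile $F_\nu$ comes from [O].

In Sections 2–5, the symbols $\lesssim$, $O(\cdot)$ and $C$ involve constants depending only on $d$.

## 2. Proof of Theorem 1

Let $|E|<\infty$ and $u_E=1_E*\Theta$. Berezin's inequality states that, for continuous concave $\varphi:[0,1]\to[0,\infty)$,
$$\sum_k\varphi(\lambda_k)\le\int\varphi(u_E(z))\,dz.\tag{2.1}$$
To see this, take an orthonormal eigenbasis $(e_k)$ of $L_E$. Then
$$u_E(z)=\langle L_E\pi(z)g,\pi(z)g\rangle=\sum_k\lambda_k|Ve_k(z)|^2.$$
The weights $|Ve_k(z)|^2$ have sum one in $k$ and integral one in $z$, so Jensen's inequality gives (2.1).

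Next,
$$\min(u_\Omega,1-u_\Omega)(z)\le\int|1_\Omega(z-w)-1_\Omega(z)|\,\Theta(w)\,dw.$$
If $z\notin(\partial\Omega)_r$, only $|w|\ge r$ contributes. The perimeter of $\Omega$ is at most $S$, so $|\Omega\,\triangle\,(\Omega+w)|\le|w|S$. Hence, for $h>0$,
$$\int\min(h,u_\Omega,1-u_\Omega)\le h\,|(\partial\Omega)_r|+r\mu(r)S.\tag{2.2}$$
We also have
$$N_\Omega(\delta)-|\Omega|=\sum_k(1_{\lambda_k>\delta}-\lambda_k),\qquad|1_{\lambda>\delta}-\lambda|\le\tau\min(1/\tau,\lambda,1-\lambda).$$
The last function is concave, so (2.1) and (2.2) give (1.4).

Suppose $\Omega$ is regular, and put $t=\min(r,\eta)$. A maximal $2t$-separated subset of $\partial\Omega$ has at most $S/(\kappa t^{n-1})$ points. The balls of radius $3r$ about these points cover $(\partial\Omega)_r$. Therefore
$$|(\partial\Omega)_r|\lesssim\kappa^{-1}S\,(r+r^n\eta^{1-n}).\tag{2.3}$$
Part (a) follows by taking $r$ from (1.1) with $\varepsilon=1/\tau$.

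For (b), note that $\tau r\mu(r)\le Mr^{1-s}$. Take $r=\min(r_1,r_2)$, where
$$r_1=(\kappa M)^{1/s},\qquad r_2=(\kappa\eta^{n-1}M)^{1/(n+s-1)}.$$
Then the right side of (1.4) is $\lesssim SMr^{1-s}$, as claimed. Suppose finally that $\eta\le1$. If $r_2\ge1$, take $r=r_2$. If $r_2<1$, let $r\to0$ to get the bound $SM\le SMr_2^{1-s}$. ∎

## 3. Decoupling and the half-space model

In Sections 3 and 4, fix $\varepsilon\le10^{-3}$ and $r$ with $\mu(r)\le\varepsilon^8$. Put $\gamma=\varepsilon^4$.

### 3.1. Half-spaces

The orthogonal symplectic group acts transitively on the unit sphere. For each of its elements $O$, there is a unitary metaplectic operator $U$ with $U\pi(z)U^*=\pi(Oz)$ up to a phase [F, Chapter 4]. Replacing $(g,E)$ by $(Ug,OE)$ and translating, we may reduce statements about a half-space $H$ with outer normal $\nu$ to the case $H=\{x_1\le0\}$.

In that case $Y_\nu$ is the coordinate $t_1$ under the density $|g(t)|^2$. Plancherel's theorem in $\xi$ gives two facts:

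- $L_H$ is multiplication by the continuous function $F_\nu(t_1)$.
- The law of $\nu\cdot z$ under $\Theta$ is that of $Y_\nu-Y_\nu'$, where $Y_\nu'$ is an independent copy.

The first fact implies, for bounded Borel $\psi\ge0$ and Borel $\sigma$ in a hyperplane parallel to $\partial H$,
$$\int_{\sigma+\mathbb R\nu}\langle\psi(L_H)\pi(z)g,\pi(z)g\rangle\,dz=\mathcal H(\sigma)\int_{\mathbb R}\psi(F_\nu(t))\,dt.\tag{3.1}$$
The second implies $\mathbb E|Y_\nu|<\infty$, and hence $\int F_\nu(1-F_\nu)<\infty$.

The characteristic function of $Y_\nu$ is continuous in $\nu$. Hence so is $F_\nu(t)$, and $q_\nu(\delta)$ is Borel in $\nu$.

The decreasing function $q_\nu$ on $(0,1)$ has the law of $Y_\nu-\mathbb EY_\nu$. Thus $\int_0^1q_\nu=0$ and $|q_\nu(s)|\le\int_0^1|q_\nu(s)-q_\nu(t)|\,dt$. By the second fact, and then by monotonicity,
$$\int_J|q_\nu|\le r|J|+r\mu(r)\quad(J\subset(0,1)),\qquad|q_\nu|\le2r\ \text{ on }[\varepsilon,1-\varepsilon].\tag{3.2}$$

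### 3.2. Decoupling

Fix $0<a<b<1$ and let
$$p(t)=t(1-t)(t-a)(b-t).$$
Let $P=VV^*$. For measurable $G\subset\mathbb R^n$ define
$$B_G=Vp(L_G)V^*=P\,1_G\,P\,(1-1_G)\,P\,(1_G-a)\,P\,(b-1_G)\,P.$$
For self-adjoint $T$, let $\mathfrak n(T,s)$ be the rank of $1_{(s,\infty)}(T)$.

**Lemma 5.** Let $Q_j\subset X\subset\mathbb R^n$ be finitely many measurable sets, with the $Q_j$ at mutual distance at least $5r$. Let $G_j$ agree with $G$ in $(Q_j)_{5r}$. Assume that
$$E=\big(X\cap(\partial G)_{4r}\big)\setminus\bigcup_jQ_j$$
is bounded. Put $T=1_XB_G1_X$ and $T'=\sum_j1_{Q_j}B_{G_j}1_{Q_j}$. Then, for $s>0$,
$$\mathfrak n(T,s+26\gamma)\le\mathfrak n(T',s)+4|E_r|,$$
and the same holds with $T$ and $T'$ interchanged.

*Proof.* Up to conjugation by a unimodular function, $P$ is twisted convolution with a function of modulus $|V_gg|$. Twisted convolution satisfies $\|F_1\natural F_2\|_2\le\|F_1\|_2\|F_2\|_2$; see [F], or [MR, (2.1)]. Let $\widetilde P$ be obtained by restricting the kernel of $P$ to $|z-w|<r$. Then
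$$\|P-\widetilde P\|\le\Big(\int_{|z|\ge r}\Theta\Big)^{1/2}\le\gamma.$$
Replace the five factors $P$ in $B_G$ by $\widetilde P$, and call the result $\widetilde B_G$. Then $\|B_G-\widetilde B_G\|\le(1+\gamma)^5-1\le6\gamma$.

The kernel $\widetilde B_G(z_0,z_5)$ is an integral over chains $z_0,\dots,z_5$ with steps shorter than $r$, $z_1\in G$ and $z_2\notin G$. So it vanishes unless $|z_0-z_5|<5r$ and both points lie in $(\partial G)_{4r}$. It also depends only on $G\cap B(z_0,5r)$. With $\chi=\sum_j1_{Q_j}$ we obtain the exact identity
$$1_X\widetilde B_G1_X-\sum_j1_{Q_j}\widetilde B_{G_j}1_{Q_j}=1_E\widetilde B_G1_X+\chi\widetilde B_G1_E.$$
Hence $T-T'$ is within $24\gamma$ in norm of $(1_EP)B_G1_X+\chi B_G(P1_E)$.

By (2.1), the number of singular values of $1_EP$ exceeding $\gamma$ is
$$N_E(\gamma^2)\le\int\min(1,\gamma^{-2}u_E)\le|E_r|+\gamma^{-2}|E|\mu(r)\le2|E_r|.$$
Thus $T-T'$ is within $26\gamma$ of an operator of rank at most $4|E_r|$. The min–max principle finishes the proof. ∎

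### 3.3. One flat piece

Let $0<\theta\le1$. An *$(r,\theta)$-panel* is a closed $(n-1)$-dimensional parallelepiped $\sigma$ containing an $(n-1)$-dimensional ball of radius $r/\theta$. Write $\partial\sigma$ for its relative boundary. Dilations of $\sigma$ are taken about the centre of that ball.

By convexity, the $tr$-neighbourhood of $\partial\sigma$ within the hyperplane of $\sigma$ lies between the dilates of $\sigma$ by $(1-t\theta)_+$ and $1+t\theta$. In particular,
$$|(\partial\sigma)_{15r}|\lesssim\theta r\,\mathcal H(\sigma).\tag{3.3}$$

**Lemma 6.** Let $H$ be a half-space with outer normal $\nu$. Let $\sigma$ be an $(r,\theta)$-panel parallel to $\partial H$, at distance at most $r$ from it. Put
$$Q=\sigma+(-5r,5r)\nu,\qquad D_\nu(s)=|\{t\in\mathbb R:p(F_\nu(t))>s\}|.$$
Then, for $s>27\gamma$,
$$D_\nu(s+27\gamma)-C\theta r\le\frac{\mathfrak n(1_QB_H1_Q,s)}{\mathcal H(\sigma)}\le(1+C\theta)D_\nu(s-27\gamma)+C\theta r.$$

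*Proof.* Write $B=B_H$. Let $\sigma'$ be the dilate of $\sigma$ by $1+5\theta$, and let $X=\sigma'+\mathbb R\nu$. The translates of $X$ by a lattice in $\nu^\perp$ tile $\mathbb R^n$. Let $X^M$ be an $M\times\dots\times M$ block of $M^{n-1}$ tiles, and let $\chi=1_{X^M}$.

We first find the Szegő limit as $M\to\infty$, by the classical moment method. For $v\in\nu^\perp$, the operator $B$ commutes with translation by $v$ followed by multiplication by a suitable unimodular function. By (3.1),
$$\|1_XB\|_{HS}^2=\mathcal H(\sigma')\int p(F_\nu)^2<\infty.$$
So $\|1_{X+v}B1_{X+w}\|_{HS}^2$ is a summable function of $v-w$ on the lattice. It follows that $\|\chi B(1-\chi)\|_{HS}^2=o(M^{n-1})$.

For $k\ge2$, insert $\chi+(1-\chi)$ between consecutive factors $B$ in $\chi B^k\chi$. Each resulting term other than $(\chi B\chi)^k$ contains both $\chi B(1-\chi)$ and its adjoint, so its trace is $o(M^{n-1})$. By (3.1),
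$$M^{1-n}\operatorname{tr}(\chi B\chi)^k\longrightarrow\mathcal H(\sigma')\int p(F_\nu(t))^k\,dt.$$
Approximating $\varphi(x)/x^2$ uniformly by polynomials extends this from $x^k$ to every continuous $\varphi$ vanishing near zero. Hence, for $s'>\gamma$, all limit points of $M^{1-n}\mathfrak n(\chi B\chi,s')$ lie in
$$\big[\mathcal H(\sigma')D_\nu(s'),\ \mathcal H(\sigma')D_\nu(s'-\gamma)\big].\tag{3.4}$$

Now apply Lemma 5 to $X^M$, with $G=G_j=H$ and with the $M^{n-1}$ translates of $Q$ as the $Q_j$. These translates are at least $5r$ apart, and the corresponding compressions of $B$ are unitarily equivalent. The set $E$ is covered by $M^{n-1}$ translates of $(\sigma'\setminus\sigma)+(-5r,5r)\nu$, so $|E_r|\lesssim M^{n-1}\theta r\mathcal H(\sigma)$. Divide by $M^{n-1}$, let $M\to\infty$, and use (3.4) with $s'=s\pm26\gamma$. ∎

No rate of convergence is needed in (3.4). All the uniformity comes from Lemma 5.

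## 4. The two-term estimate for flat domains

For $u\in\partial^*\Omega$ let $H_u=\{z:(z-u)\cdot\nu(u)\le0\}$. We say that $\Omega$ is *$h$-close to $H_u$* in an open set $U$ if
$$U\cap(H_u-h\nu(u))\ \subset\ U\cap\Omega\ \subset\ H_u+h\nu(u).$$

**Definition.** An admissible $\Omega$ is *$(r,\theta)$-flat* if there are finitely many disjoint nonempty Borel sets $\Gamma_j\subset\partial^*\Omega$, and an $(r,\theta)$-panel $\sigma_u\subset\partial H_u$ for each $u\in\bigcup_j\Gamma_j$, such that:

- **(F1)** $\operatorname{dist}(\sigma_u,\sigma_v)\ge20r$ when $u$ and $v$ lie in different sets $\Gamma_j$.
- **(F2)** $\Omega$ is $\theta r$-close to $H_u$ in $(\sigma_u)_{10r}$.
- **(F3)** $\Gamma_j\subset(\sigma_u)_{9r}$ for $u\in\Gamma_j$.
- **(F4)** $\mathcal H(\partial\Omega\setminus\bigcup_j\Gamma_j)+\sum_j\sup_{u\in\Gamma_j}|\mathcal H(\sigma_u)-\mathcal H(\Gamma_j)|\le\theta S$.

**Proposition 7.** Let $\Omega$ be $(r,\theta)$-flat, with $r\le\eta$ and $\theta\le1$. Put $\mathcal E_0=\kappa^{-1}Sr(\varepsilon+\theta)$ and $I=[2\varepsilon,1-2\varepsilon]$. For $\delta\in I$,
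$$\mathcal A_\Omega(\delta+\varepsilon)-C\mathcal E_0\le N_\Omega(\delta)-|\Omega|\le\mathcal A_\Omega(\delta-\varepsilon)+C\mathcal E_0.$$

*Proof.* **Step 1: piecewise flat comparison sets.** Take points $u_j\in\Gamma_j$, to be specified in Step 4. Write $\sigma_j,\nu_j,H_j$ for the associated objects. By (F4), $\sum_j\mathcal H(\sigma_j)\le2S$. Put
$$U_j=(\sigma_j)_{10r},\qquad Q_j=\sigma_j+(-5r,5r)\nu_j.$$
The $U_j$ are disjoint by (F1).

Define $\Omega_\pm$ to agree with $H_j\pm\theta r\nu_j$ in each $U_j$, and with $\Omega$ elsewhere. By (F2), $\Omega_-\subset\Omega\subset\Omega_+$. Let $G$ be either of $\Omega_\pm$, and let $G_j$ be the corresponding half-spaces. Then
$$|G\,\triangle\,\Omega|\lesssim\theta rS.\tag{4.1}$$

Let $E=(\partial G)_{4r}\setminus\bigcup_jQ_j$ and $Z=\partial\Omega\setminus\bigcup_jU_j$. We have $\partial G\subset\partial\Omega\cup\overline{G\triangle\Omega}$. So each $y\in\partial G\setminus Z$ satisfies, for some $j$,
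$$\operatorname{dist}(y,\sigma_j)\le10r,\qquad\operatorname{dist}(y,\partial H_j)\le r.$$
If $|z-y|<4r$ and $z\notin Q_j$, the projection of $z$ to $\partial H_j$ lies outside $\sigma_j$. The point of $\sigma_j$ nearest to $z$ is then in $\partial\sigma_j$. Hence
$$E_r\subset Z_{5r}\cup\bigcup_j(\partial\sigma_j)_{15r}.$$

By (F3), balls of radius $r$ centred in $Z$ miss $\bigcup_j\Gamma_j$. By regularity and (F4), a $2r$-separated subset of $Z$ therefore has at most $\theta S/(\kappa r^{n-1})$ points. Together with (3.3), this gives
$$|E_r|\lesssim\mathcal E_0.\tag{4.2}$$

**Step 2: eigenvalues in an interval.** Let $\varepsilon\le a<b\le1-\varepsilon$. Apply Lemma 5 with $X=\mathbb R^n$, then Lemma 6 and (4.2):
$$\sum_j\mathcal H(\sigma_j)D_{\nu_j}(153\gamma)-C\mathcal E_0\le\mathfrak n(B_G,100\gamma)\le(1+C\theta)\sum_j\mathcal H(\sigma_j)D_{\nu_j}(0)+C\mathcal E_0.$$
On $[0,1]$, the polynomial $p$ is positive exactly on $(a,b)$. On $[a+\varepsilon,b-\varepsilon]$ it is at least $\varepsilon^3\ge1000\gamma$. Since $F_\nu$ is continuous and monotone, and by (3.2),
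$$D_\nu(0)\le q_\nu(a)-q_\nu(b)\le4r,\qquad D_\nu(153\gamma)\ge q_\nu(a+\varepsilon)-q_\nu(b-\varepsilon).$$
The second inequality is trivial if $a+\varepsilon>b-\varepsilon$.

Put $\Psi=\sum_j\mathcal H(\sigma_j)q_{\nu_j}$. The eigenvalues of $L_G$ therefore satisfy
$$\#\{k:\lambda_k\in[a+\varepsilon,b-\varepsilon]\}\le\Psi(a)-\Psi(b)+C\mathcal E_0,$$
$$\#\{k:\lambda_k\in(a,b)\}\ge\Psi(a+\varepsilon)-\Psi(b-\varepsilon)-C\mathcal E_0.$$
Let $s,t\in I$. If $s\le t$, use the first bound with $(a,b)=(s-\varepsilon,t+\varepsilon)$. If $s>t$, use the second with $(a,b)=(t,s)$. In both cases,
$$N_G(s)-N_G(t)\le\Psi(s-\varepsilon)-\Psi(t+\varepsilon)+C\mathcal E_0.\tag{4.3}$$

**Step 3: the trace fixes the additive constant.** We have $\int_0^1(N_G(t)-|G|)\,dt=0$. For $0\le\lambda\le1$,
$$\int_{(0,1)\setminus I}|1_{\lambda>t}-\lambda|\,dt\le\min\big(4\varepsilon,2\lambda(1-\lambda)\big)\le2\min(2\varepsilon,\lambda,1-\lambda).$$
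Also $\|u_G-u_\Omega\|_1\le|G\triangle\Omega|$. So (2.1)–(2.3) and (4.1) give
$$\Big|\int_I(N_G(t)-|G|)\,dt\Big|\le2|G\triangle\Omega|+4\varepsilon|(\partial\Omega)_r|+2r\mu(r)S\lesssim\mathcal E_0.$$
By $\int_0^1q_\nu=0$ and (3.2), we also have $|\int_I\Psi(t\pm\varepsilon)\,dt|\lesssim\varepsilon rS$.

Average (4.3) over $t\in I$ with $s=\delta$, and separately over $s\in I$ with $t=\delta$. This yields
$$\Psi(\delta+\varepsilon)-C\mathcal E_0\le N_G(\delta)-|G|\le\Psi(\delta-\varepsilon)+C\mathcal E_0.\tag{4.4}$$

**Step 4: choice of the points.** For the upper bound, choose $u_j$ so that
$$\mathcal H(\Gamma_j)\,q_{\nu(u_j)}(\delta-\varepsilon)\le\int_{\Gamma_j}q_{\nu(u)}(\delta-\varepsilon)\,d\mathcal H(u).$$
By (F4) and (3.2), $\Psi(\delta-\varepsilon)\le\mathcal A_\Omega(\delta-\varepsilon)+2r\theta S$. Since $L_\Omega\le L_{\Omega_+}$, we have $N_\Omega\le N_{\Omega_+}$. The upper bound now follows from (4.4) and (4.1).

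For the lower bound, choose $u_j$ satisfying the reverse inequality at $\delta+\varepsilon$, and use $\Omega_-$. ∎

## 5. Flatness and the proof of Theorem 3

If $\Omega$ is $(r/R,\theta)$-flat, then $R\Omega$ is $(r,\theta)$-flat, and it is regular with constants $R\eta,\kappa$. Theorem 3 therefore follows from Proposition 7 and the next lemma.

**Lemma 8.** Let $\Omega$ be admissible. For each $\theta\in(0,1]$, it is $(r,\theta)$-flat for all sufficiently small $r$. In case (i), it is $(r,C(r/\eta)^{1/3})$-flat for $r\le c_d\eta$. In case (ii), it is $(r,C_\Omega r)$-flat for small $r$.

*Proof.* In case (ii), remove from each face a margin of width $C'_\Omega r$, with $C'_\Omega$ large. Use what remains both as $\Gamma_j$ and as $\sigma_u$.

**A common construction.** For the other cases, let $\theta$ be smaller than a dimensional constant, and put $\ell=r/\theta$. Suppose that finitely many compact sets $K_i\subset\partial^*\Omega$ satisfy:

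- **(K1)** Their mutual distances are at least $10n\ell$.
- **(K2)** In suitable orthonormal coordinates, $K_i$ is a $\theta$-Lipschitz graph over a compact $D_i\subset\mathbb R^{n-1}$, and the hyperplanes $\partial H_u$, $u\in K_i$, have slope at most $\theta$.
- **(K3)** For $u\in K_i$, the set $\Omega$ is $\theta r$-close to $H_u$ in $B(u,3n\ell)$.
- **(K4)** $\mathcal H(\partial\Omega\setminus\bigcup_iK_i)+\sum_i|(D_i)_{n\ell}\setminus D_i|\lesssim\theta S$, where the sum uses neighbourhoods and measure in $\mathbb R^{n-1}$.

We claim that $\Omega$ is then $(r,C\theta)$-flat. For each $i$, take a periodic array of closed cubes in $\mathbb R^{n-1}$, with side $\ell$ and gaps $20r$. By averaging over translations, arrange that the gaps contain at most $C\theta|D_i|$ of the measure of $D_i$.

For each cube $W$ meeting $D_i$, let $\Gamma$ be the part of $K_i$ above $W$. For $u\in\Gamma$, let $\sigma_u$ be the part of $\partial H_u$ above $W$. This is an $(r,2\theta)$-panel, and both $\Gamma$ and $\sigma_u$ lie in $B(u,n\ell)$.

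The gaps and (K1) give (F1), and (K3) gives (F2). By (K3), points of $\Gamma$ are at vertical distance at most $2\theta r$ from $\sigma_u$, which gives (F3). Finally,
$$\mathcal H(\sigma_u)=(1+O(\theta))|W|,\qquad\mathcal H(\Gamma)=(1+O(\theta))|W\cap D_i|,\qquad W\subset(D_i)_{n\ell}.$$
Since $\sum_i|D_i|\le S$, condition (K4) gives (F4) with $C\theta$ in place of $\theta$. It remains to find the sets $K_i$.

**General admissible sets.** We use two theorems of De Giorgi [M, Chapter 15].

1. Up to a null set, $\partial^*\Omega$ is a countable union of compact subsets of $C^1$ hypersurfaces to which $\nu$ is normal.
2. For $u\in\partial^*\Omega$, the sets $(\Omega-u)/t$ converge locally in measure to $H_u-u$ as $t\to0$. Their perimeter measures converge weakly-* to $\mathcal H$ restricted to $\nu(u)^\perp$.

Put $\alpha=\theta^2/(3n)$ and fix $u\in\partial^*\Omega$. Suppose $\partial\Omega\cap B(u,t)$ has a point at distance more than $\alpha t$ from $\partial H_u$, where $t\le\eta$. By admissibility, the rescaled perimeter measure then gives mass at least $\kappa(\alpha/2)^{n-1}$ to the compact set $\{|z|\le2,\ |z\cdot\nu(u)|\ge\alpha/2\}$. By the second theorem, this is impossible for small $t$.

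So, for small $t$, the two caps $\{z\in B(u,t):\pm(z-u)\cdot\nu(u)>\alpha t\}$ miss $\partial\Omega$. Each lies entirely inside or entirely outside $\Omega$, and convergence in measure decides which. Thus $\Omega$ is $\alpha t$-close to $H_u$ in $B(u,t)$ for all small $t$.

Let $\Sigma_m$ be the set of $u$ for which this holds for all $t\le1/m$. It is Borel, since the condition is closed in $(u,\nu)$. The sets $\Sigma_m$ increase to $\partial^*\Omega$.

By the first theorem and inner regularity, there are finitely many disjoint compact sets $K_i$, contained in one $\Sigma_m$, that satisfy (K2) and $\mathcal H(\partial\Omega\setminus\bigcup_iK_i)\le\theta S$. They do not depend on $r$. For small $r$, (K1) and (K3) hold. So does (K4), because each $D_i$ is compact.

**Case (i).** The ball conditions imply that $\partial\Omega$ is a $C^{1,1}$ hypersurface with $O(1/\eta)$-Lipschitz normal, and that it is a graph over each tangent plane at scale $c_d\eta$. In particular, $\Omega$ is regular with $\kappa=c_d$.

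Choose a small dimensional constant $c$ and put $\Lambda=c\theta\eta$. For every $u\in\partial\Omega$, the set $\partial\Omega\cap B(u,4n\Lambda)$ then lies in a $\theta$-Lipschitz graph, contained in $\partial\Omega$, over the tangent disc of radius $4n\Lambda$. Define $\theta$ by $r=c\theta^3\eta$, so that $\ell=\theta\Lambda$.

Take a periodic array of closed cubes in $\mathbb R^n$, with side $\Lambda$ and gaps $10n\ell$. Translate it so that the gaps carry at most $C\theta S$ of the measure of $\partial\Omega$. Let the $K_i$ be the nonempty intersections of $\partial\Omega$ with the cubes. Then (K1) and (K2) hold.

The tangent balls show that $\Omega$ is $t^2/\eta$-close to $H_u$ in $B(u,t)$. Since $(3n\ell)^2/\eta=9n^2c\,\theta r$, we get (K3) for small $c$.

Finally, $(D_i)_{n\ell}\setminus D_i$ lifts to a subset of $\partial\Omega\setminus K_i$ within distance $2n\ell$ of $K_i$. These lifts are disjoint and lie in the gaps, which proves (K4). ∎

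## 6. Proof of Corollary 4

For the Gaussian, $F_\nu=\Phi$ for all $\nu$. So $\mathcal A_\Omega=S\Phi^{-1}$, and we may take $r=C\sqrt{\log(1/\varepsilon)}$. Put $h=\mathcal E/S$. We claim that, for all $k$,
$$\Phi(x_k+h)-4\varepsilon\le\lambda_k\le\Phi(x_k-h)+4\varepsilon.\tag{6.1}$$
Let $\delta=\Phi(x_k-h)+2\varepsilon$. If $\delta>1-2\varepsilon$, the upper bound is trivial. Otherwise (1.5) gives $N_{R\Omega}(\delta)<k$, so $\lambda_k\le\delta$. The lower bound follows in the same way from $\delta=\Phi(x_k+h)-2\varepsilon$.

Since $\Phi$ is Lipschitz, (6.1) gives $\sup_k|\lambda_k-\Phi(x_k)|\le C(h+\varepsilon)$. Letting $R\to\infty$ and then $\varepsilon\to0$ proves the convergence in (a). Taking $\varepsilon=1/R$ gives the rates.

For (b), take $\varepsilon=e^{-10x_k^2}$. Then $r=O(|x_k|)=o(R)$ and $h=o(|x_k|)$. Now use (6.1), together with $1-\Phi(x)=\Phi(-x)$ and $-\log\Phi(x)\sim2\pi x^2$ as $x\to+\infty$. ∎

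## 7. Proof of Theorem 2

Here $\Omega=[-1,1]^n$. Constants depend only on $d$ in Step 1, and on $d,\beta$ afterwards. Let $\mathcal P_m$ be the span of the Hermite functions $h_\alpha$ with $|\alpha|\le m$, and let $\Pi_m$ be the projection onto it. Put $T_\psi=1_\Omega V_\psi$. This operator is real-linear in $\psi$, and $\|T_\psi\|\le\|\psi\|$.

**Step 1: building blocks.** For $z\in\Omega$, the operator $\pi(z)$ equals $e^{iZ}$ up to a phase, where $Z$ is a self-adjoint combination of creation and annihilation operators. It maps $\mathcal P_j$ to $\mathcal P_{j+1}$ with norm at most $C\sqrt{j+1}$. For $\psi\in\mathcal P_m$, Taylor's formula gives $\|(1-\Pi_{2m})\pi(z)\psi\|\le\|Z^m\psi\|/m!$. Integrating the square over $\Omega$, we get
$$\|T_\psi(1-\Pi_{2m})\|_{HS}\le(C/m)^{m/2}\|\psi\|.\tag{7.1}$$

Let $M=\dim\mathcal P_m\asymp m^d$. For a uniformly random unit vector $\psi\in\mathcal P_m$ and an operator $A$ on $\mathcal P_m$,
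$$\mathbb E|\langle A\psi,\psi\rangle|^2=\frac{|\operatorname{tr}A|^2+\|A\|_{HS}^2}{M(M+1)}.$$
Take $A=\Pi_m\pi(z)\Pi_m$. Then $\|A\|_{HS}^2\le M$. Also $\int|\operatorname{tr}A|^2dz=M$, because the functions $V_{h_\alpha}h_\alpha$ are orthonormal. So some unit vector $\psi_m\in\mathcal P_m$ satisfies $\int_{2\Omega}|V_{\psi_m}\psi_m|^2\le C/M$.

The operator $L=T_{\psi_m}^*T_{\psi_m}$ then has
$$\operatorname{tr}L=2^n,\qquad\operatorname{tr}L^2=\iint_{\Omega\times\Omega}|V_{\psi_m}\psi_m(z-w)|^2\,dz\,dw\le C/M.$$
Let $s=cm^{-d}$ with $c$ small. For large $m$, Jensen's inequality and (7.1) give
$$\sum_k\min(\lambda_k(L),s)\le\sum_\alpha\min(\langle Lh_\alpha,h_\alpha\rangle,s)\le s\dim\mathcal P_{2m}+(C/m)^m\le1.$$
So the eigenvalues exceeding $s$ have sum at least one. By Cauchy–Schwarz, there are at least $M/C$ of them. Thus, for large $m$,
$$T_{\psi_m}\text{ has at least }c_1m^d\text{ singular values exceeding }c_1m^{-d/2}.\tag{7.2}$$

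**Step 2: the window.** Fix a large integer $\Lambda\ge3^{2\beta}$ and put
$$m_j=\Lambda^j,\qquad w_j=\exp\big(-m_j^{1/(2\beta)}\big),\qquad g_0=\sum_{j\ge1}w_j\psi_{m_j}.$$
Then $\sum_{i>j}w_i\le w_j^2$ and $0<\|g_0\|\le1$. Let $g=g_0/\|g_0\|$.

We have $|\langle g,h_\alpha\rangle|\le Ce^{-|\alpha|^{1/(2\beta)}}$. Decay of Hermite coefficients of the form $Ce^{-c|\alpha|^{1/(2\beta)}}$ characterizes the Gelfand–Shilov space $\mathcal S^{\beta,\beta}$ [L]. Windows in that space satisfy (GS); see [GZ] and [MR, Remark 1.2].

Split $T_{g_0}$ into the terms $i<j$, $i=j$ and $i>j$. The last part has norm at most $w_j^2$. By (7.1), the first part is within $(C/m_{j-1})^{m_{j-1}/2}$ of an operator of rank at most $\dim\mathcal P_{2m_{j-1}}$. This rank is at most $c_1m_j^d/2$ if $\Lambda$ is large. The norm error is at most $w_j^2$ for large $j$, because $\beta\ge1/2$ implies $w_j^2\ge e^{-2\Lambda m_{j-1}}$.

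By (7.2), for large $j$ the operator $T_{g_0}$ has at least $c_1m_j^d/2$ singular values exceeding
$$c_1w_jm_j^{-d/2}-2w_j^2>w_j^2.$$
Hence $N_\Omega(w_j^4)\ge c_1m_j^d/2$ for the window $g$. Choosing $j$ with $w_{j+1}^4<\delta\le w_j^4$, we obtain
$$N_\Omega(\delta)\ge c_2\rho^n\qquad\text{for all small }\delta.\tag{7.3}$$

**Step 3: the boundary coefficient.** Let $s$ be the largest of $0$ and the $2n$ numbers $q_{\pm e_i}(3\delta/2)$, where the $e_i$ are the coordinate vectors. Since $Y_{-\nu}$ has the law of $-Y_\nu$,
$$\mathbb P(|Y_{e_i}-\mathbb EY_{e_i}|>s)\le3\delta.$$
By Section 3.1, $\Theta$ has mass at most $6n\delta$ outside $[-2s,2s]^n$. So (2.1) gives
$$N_\Omega(\delta)\le\int\min(1,u_\Omega/\delta)\le(2+4s)^n+6n2^n.$$
By (7.3), $s\ge c\rho$ for small $\delta$. Each of the $2n$ numbers is at least $q_{\pm e_i}(1/2)\ge-C$. Hence $\mathcal A_\Omega(3\delta/2)\ge c\rho$ for small $\delta$.

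**Step 4: all dilations.** Apply Theorem 3(ii) with $\varepsilon=\delta/2$ and $r=C\rho$. When $\delta$ and $\rho/R$ are small,
$$N_{R\Omega}(\delta)-|R\Omega|\ge R^{n-1}\rho\,\big(c-C\delta-C\rho/R\big).$$
This proves the theorem for $\delta\le\delta_1$ and $\rho\le c_3R$, with suitable constants $\delta_1,c_3>0$.

If $\rho\ge C_3R$ with $C_3$ large, the theorem follows from $N_{R\Omega}\ge N_\Omega$ and (7.3).

If $c_3R<\rho<C_3R$, define $\delta'>\delta$ by $\log^\beta(1/\delta')=c_3R$. Since $R>\rho/C_3$, we have $\delta'\le\delta_1$ once $\delta_0$ is small enough. By the first case,
$$N_{R\Omega}(\delta)\ge N_{R\Omega}(\delta')\ge|R\Omega|+cR^n,$$
which is the required bound in this range. ∎
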